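# Exact hyperaccurate currents at all observation times in discrete-state Markovian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermodynamic uncertainty relation (TUR) limits the precision of every current, but does not say how precise the best one, the hyperaccurate current, actually is. Here, we determine this current exactly for finite Markov networks with arbitrary driving, observation time and time-dependent weights, in both continuous and discrete time. In a steady state, we also solve the problem for constant weights. We prove that the finite-time hyperaccurate bound never exceeds the long-time one, as previously observed numerically on rings. It is, however, not monotonic: it is guaranteed not to decrease when the observation time is multiplied by $r$ if and only if $r$ is a positive integer. We also show that time-dependent weights improve the steady-state precision by at most a factor $2/\sqrt3\simeq1.155$, while a six-state model exceeds $1.139$. Finally, we derive a two-time estimator of the entropy production and a sharp converse of the TUR.

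## I. Introduction

Mesoscopic systems out of equilibrium sustain fluctuating currents, whose precision has an entropic price [1]. In a steady state with entropy production rate $\Sigma$, any current $J$ accumulated during a time $t$ obeys the TUR [2–4],

$$t\,\frac{\sigma_J^2}{\langle J\rangle^2}\ge\frac{2}{\Sigma},\tag{1}$$

where $\langle J\rangle$ and $\sigma_J^2$ are its mean and variance. Estimating $\Sigma$ from Eq. (1) calls for the current that minimizes the left side [5], named hyperaccurate in Ref. [6].

For discrete states, Busiello and Fiore [7] characterized this current by a linear system on the edges of the network. Its coefficients are covariances of jump counts, which they expressed through propagators for stationary processes. On rings, they found numerically that finite times give better estimates of $\Sigma$ than long times. They left open both a general proof and the treatment of nonstationary dynamics.

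Several parts of the problem are understood. At vanishing times, the optimal current is known [8–10]. It measures the pseudo-entropy production, which bounds the precision at all times [11] and thus settles the comparison between $t\to0$ and $t\to\infty$. At long times, the optimum is known if the weights need not be antisymmetric [12,13]. For periodic driving, Koyuk, Seifert and Pietzonka [14] bounded the precision in terms of a free reference distribution. More recently, exact finite-time variance identities were obtained [15,16]. They show which currents saturate a different inequality, where the mean is replaced by a response and the variance due to the initial state is removed.

Here, we compute the best signal-to-noise ratio itself, at every finite time. For time-dependent weights, we show that the bound of Ref. [14], suitably optimized, is attained for every protocol, and we construct the current that attains it [Eqs. (11) and (12)]. We then solve the constant-weight problem of Ref. [7] [Eq. (22)], prove the finite-time property on every network [Eq. (23)], and show that the two optima differ by at most a universal factor [Eq. (26)]. Rings and a two-box system show how far these statements can be sharpened.

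## II. Generalized empirical currents

Consider $M$ states, with bounded, piecewise continuous rates $W_{ml}(\tau)$ from $l$ to $m$ for $0\le\tau\le t$. The initial probabilities $p_l(0)$ are positive and otherwise arbitrary, so $p_l(\tau)$ is bounded away from zero on $[0,t]$. For any vector $q$, define

$$j_{ml}[q]=W_{ml}q_l-W_{lm}q_m,\qquad a_{ml}=W_{ml}p_l+W_{lm}p_m .\tag{2}$$

Sums over edges only include those with traffic $a_{ml}>0$. For functions of the state, we write $\langle f\rangle=\sum_lp_l(0)f_l$ and $(f,g)=\langle f^*g\rangle$, with norm $\|f\|$. We also set $f^\circ=f-\langle f\rangle$ and $(\nabla f)_{ml}=f_m-f_l$. For antisymmetric edge weights, let

$$\|u\|_a^2=\sum_{m<l}a_{ml}u_{ml}^2,\qquad b_l[u]=\sum_mW_{ml}u_{ml}.$$

A current is

$$J=\sum_{m\ne l}\int_0^t d_{ml}(\tau)\,dn_{ml}(\tau),\tag{3}$$

where $n_{ml}$ counts the jumps from $l$ to $m$, and the weights $d_{ml}=-d_{lm}$ are bounded and measurable. We denote the largest $\langle J\rangle^2/\sigma_J^2$ by $\mathcal P_*(t)$, and the largest value for constant weights by $\mathcal P_h(t)$. The hyperaccurate bounds are $\mathcal B_*=t/\mathcal P_*$ and $\mathcal B_h=t/\mathcal P_h$. The latter is the quantity studied in Ref. [7].

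Let $\phi_l(\tau)$ be the mean current still to be accumulated from state $l$ at time $\tau$. It solves

$$-\dot\phi=b[d+\nabla\phi],\qquad\phi(t)=0.\tag{4}$$

We introduce the *dressed weights* $u$ and the function $f$:

$$u=d+\nabla\phi,\qquad\phi(\tau)=\int_\tau^tb[u]\,d\tau',\qquad f=\phi(0).\tag{5}$$

Adding up the changes of $\phi_{x(\tau)}(\tau)$ along a trajectory $x(\tau)$ gives

$$J=f_{x(0)}+\sum_{m\ne l}\int_0^tu_{ml}\left(dn_{ml}-W_{ml}\delta_{x(\tau),l}\,d\tau\right).$$

The integrals are orthogonal martingales with variances $\int u_{ml}^2W_{ml}p_l\,d\tau$, and are uncorrelated with $x(0)$. Hence,

$$\langle J\rangle=\langle f\rangle,\qquad\sigma_J^2=\|f^\circ\|^2+\int_0^t\|u\|_a^2\,d\tau,\tag{6}$$

which is the variance identity of Refs. [15,16].

The map $d\mapsto u$ is a bijection. Indeed, any $u$ defines $\phi$ through the integral in Eq. (5), and $d=u-\nabla\phi$ then satisfies Eq. (4). We may therefore optimize over $u$, and in this variable Eq. (6) contains no propagator. We will also use the following consequence of antisymmetry:

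$$\sum_lq_l\,b_l[u]=\sum_{m<l}u_{ml}\,j_{ml}[q].\tag{7}$$

## III. Hyperaccurate currents and bound

### A. Arbitrary driving

Take a time-independent $q$ with $\sum_lq_l=1$, and let $\delta_l=q_l/p_l(0)-1$, so that $\langle\delta\rangle=0$. Define

$$\Phi(q)=\|\delta\|^2+\int_0^t\sum_{m<l}\frac{j_{ml}[q]^2}{a_{ml}}\,d\tau=\|\delta\|^2+q^{T}Gq,\tag{8}$$

$$G_{ll}=\int_0^t\sum_m\frac{W_{ml}^2}{a_{ml}}\,d\tau,\qquad G_{ml}=-\int_0^t\frac{W_{ml}W_{lm}}{a_{ml}}\,d\tau\quad(m\neq l).\tag{9}$$

The term $\|\delta\|^2$ is the $\chi^2$ divergence of $q$ from $p(0)$. By Eqs. (5)–(7),

$$\langle J\rangle=\int_0^t\sum_{m<l}u_{ml}\,j_{ml}[q]\,d\tau-(\delta,f^\circ).\tag{10}$$

The Cauchy–Schwarz inequality then gives $\langle J\rangle^2\le\sigma_J^2\,\Phi(q)$. For periodic states, this is Eqs. (40) and (41) of Ref. [14].

Now let $q$ minimize $\Phi$. The Lagrange condition says that $Gq+\delta$ is a constant vector. Choose $u=j[q]/a$. Equation (7) gives $f=Gq$, so $f^\circ=-\delta$. Equations (6) and (10) then yield $\langle J\rangle=\sigma_J^2=\Phi(q)$, and the inequality is saturated.

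Since $\Phi(q)=q^T\Gamma q-1$, with $\Gamma=G+\mathrm{diag}[1/p_l(0)]$, we arrive at our first result:

$$\boxed{\;\mathcal P_*(t)=\min_{\sum_l q_l=1}\Phi(q)=\frac{1}{\mathbf 1^T\Gamma^{-1}\mathbf 1}-1\;}\tag{11}$$

The hyperaccurate weights are

$$d^{(*)}(\tau)=u(\tau)-\nabla\!\int_\tau^tb[u]\,d\tau',\qquad u=\frac{j[q]}{a},\qquad q=\frac{\Gamma^{-1}\mathbf 1}{\mathbf 1^T\Gamma^{-1}\mathbf 1}.\tag{12}$$

If $\mathcal P_*>0$, the equality case of the Cauchy–Schwarz inequality makes them unique up to a factor. The matrix $\Gamma$ is positive definite with nonpositive off-diagonal entries, so $\Gamma^{-1}$ has nonnegative entries and $q$ is a probability distribution. Given $p(\tau)$, the whole optimization is thus a single $M\times M$ linear system.

### B. Steady states

From now on, unless stated otherwise, the rates are constant and irreducible, and $p$ is stationary with currents $j=j[p]\neq0$. Write $q_l=p_l\rho_l$, so that $\rho=1+\delta$, and

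$$\mathcal E(\rho)=\sum_{m<l}\frac{j_{ml}[p\rho]^2}{a_{ml}}=(\rho,H\rho),\qquad H\rho=b\big[j[p\rho]/a\big].$$

Using $j_{ml}[p\rho]=j_{ml}\rho_l+W_{lm}p_m(\rho_l-\rho_m)$, $2W_{ml}p_l=a_{ml}+j_{ml}$ and $\sum_mj_{ml}=0$, we find

$$(H\rho)_l=s_l\rho_l+\sum_m\frac{W_{ml}W_{lm}p_m}{a_{ml}}(\rho_l-\rho_m),\tag{13}$$

$$s_l=\frac1{2p_l}\sum_m\frac{j_{ml}^2}{a_{ml}}.\tag{14}$$

Here, $2\langle s\rangle=\Sigma_{\rm ps}\le\Sigma$ is the pseudo-entropy production rate [11]. The operator $H$ is positive definite: $\mathcal E(\rho)=0$ makes $p\rho$ stationary, hence $\rho$ constant, and then $\rho=0$ because $j\ne0$. Equation (11) becomes

$$\frac1{\mathcal B_*(t)}=\min_{\langle\rho\rangle=1}\left[\mathcal E(\rho)+\frac{\|\delta\|^2}{t}\right],\qquad\frac1{1+\mathcal P_*(t)}=\big(1,(1+tH)^{-1}1\big).\tag{15}$$

Its limits are

$$\mathcal B_*(0)=\frac{2}{\Sigma_{\rm ps}},\qquad\mathcal B_*(\infty)=(1,H^{-1}1).\tag{16}$$

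By Eq. (13), $-H$ generates a reversible jump process killed at the local rate $s_l$. The long-time hyperaccurate bound is exactly the mean lifetime of this process, started from $p$.

### C. Constant weights

Let $L\psi=b[\nabla\psi]$ be the backward generator, $L^\dagger$ its adjoint, and $S=-L-L^\dagger$. We restrict these operators to centered functions, $\langle\psi\rangle=0$. There, the eigenvalues of $L$ have negative real parts, and $\|\psi\|_S^2\equiv(\psi,S\psi)=\|\nabla\psi\|_a^2$ is positive definite.

Take $d$ constant, denote time averages over $[0,t]$ by a bar, and set $\eta=\phi^\circ-\bar\phi^\circ$. Then $u=\bar u+\nabla\eta$ and $f=t\,b[\bar u]$, while Eq. (4) gives

$$-\dot\eta=L\eta+f^\circ/t,\qquad\eta(0)=f^\circ-\bar\phi^\circ,\qquad\eta(t)=-\bar\phi^\circ.\tag{17}$$

Moreover, $\phi^\circ(\tau)=L^{-1}(e^{(t-\tau)L}-1)\,b[d]^\circ$. Comparing its initial value with its time average, we get

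$$\bar\phi^\circ=R_tf^\circ,\qquad R_t=(1-e^{tL})^{-1}+(tL)^{-1}.\tag{18}$$

Thus $d=\bar u-t\nabla R_t\,b[\bar u]^\circ$. The linear map $d\mapsto\bar u$ has a left inverse in finite dimension, so it is a bijection.

From Eq. (17) and $\bar\eta=0$,

$$\int_0^t\|\eta\|_S^2\,d\tau=\|\eta(t)\|^2-\|\eta(0)\|^2=2(f^\circ,\bar\phi^\circ)-\|f^\circ\|^2 .$$

Equation (6) therefore reads

$$\sigma_J^2=t\|\bar u\|_a^2+(f^\circ,N_tf^\circ),\qquad N_t=R_t+R_t^\dagger.\tag{19}$$

A second form of $N_t$ follows from a Fourier series on $[0,t]$, a device also used in Ref. [15]. By Eq. (17), the coefficient of $\eta$ at $\omega_k=2\pi k/t\neq0$ is $(L+i\omega_k)^{-1}f^\circ/t$. Every centered function occurs as $f^\circ$, as seen by taking $\bar u$ to be a gradient. Parseval's identity then gives, for all centered $g$,

$$(g,N_tg)=\|g\|^2+\frac1t\sum_{k\ne0}\big\|(L+i\omega_k)^{-1}g\big\|_S^2.\tag{20}$$

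In particular, $N_t\succ1$.

Equations (10) and (19) imply

$$\langle J\rangle^2\le\sigma_J^2\,\big[t\mathcal E(\rho)+(\delta,N_t^{-1}\delta)\big].$$

At the minimum of the bracket, $t(H\rho)^\circ=-N_t^{-1}\delta$. The choice $\bar u=j[p\rho]/a$ gives $f=tH\rho$, so both $\langle J\rangle$ and $\sigma_J^2$ equal the bracket. Hence,

$$\boxed{\;\frac1{\mathcal B_h(t)}=\min_{\langle\rho\rangle=1}\Big[\mathcal E(\rho)+\big(\delta,(tN_t)^{-1}\delta\big)\Big]\;}\tag{21}$$

Let $H^\circ\delta=(H\delta)^\circ$. Since $H1=s$, the explicit solution is

$$\delta=-\big[H^\circ+(tN_t)^{-1}\big]^{-1}s^\circ,\qquad\frac1{\mathcal B_h}=\langle s\rangle+(s^\circ,\delta),\qquad d^{(h)}=\frac{j[p\rho]}{a}+\nabla R_tN_t^{-1}\delta.\tag{22}$$

## IV. Hyperaccurate bounds at finite times

### A. Ordering in the observation time

Let $r\geq2$ be an integer. The frequencies $2\pi k/t$ are a subset of the frequencies $2\pi k/(rt)$. Equation (20) therefore gives $t\prec tN_t\prec rtN_{rt}$. It also gives $(tN_t)^{-1}\to0$ as $t\to\infty$.

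Inserting these facts into Eqs. (15) and (21), we obtain, for every network and every $t>0$,

$$\boxed{\;\frac2{\Sigma_{\rm ps}}\le\mathcal B_*(t)\le\mathcal B_h(t)\le\mathcal B_h(rt)\le\mathcal B_h(\infty)=(1,H^{-1}1)\;}\tag{23}$$

This proves the property observed in Ref. [7].

If $s$ is uniform, all the minimizers have $\delta=0$, and all the inequalities are equalities. Otherwise, each minimizer is unique and has $\delta\ne0$, and all the inequalities are strict. A saturation condition in terms of the state-resolved pseudo-entropy production also appears in Ref. [16].

### B. The cost of constant weights

We now bound the gap between $\mathcal B_h$ and $\mathcal B_*$. Define

$$X=tL^\dagger S^{-1}L=tLS^{-1}L^\dagger.$$

The two expressions agree because both have inverse $-[L^{-1}+(L^\dagger)^{-1}]/t$.

Fix a centered $g$, and put $v=Lg$ and $y_\omega=(L+i\omega)^{-1}v$ for real $\omega$. Then $\|y_\omega\|_S^2=-2\,\mathrm{Re}(y_\omega,v)$, which is equivalent to

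$$\|y_\omega+S^{-1}v\|_S^2=(v,S^{-1}v)=(g,Xg)/t.$$

All the $y_\omega$ thus lie on one sphere. This is a form of the contractivity of the characteristic function of a dissipative operator [17].

The difference $y_0-y_\omega=i\omega(L+i\omega)^{-1}g$ is at most a diameter long, so

$$\|(L+i\omega)^{-1}g\|_S^2\le\frac{4\,(g,Xg)}{t\,\omega^2}.$$

Since $\sum_{k\neq0}\omega_k^{-2}=t^2/12$, Eq. (20) yields

$$N_t\preceq1+X/3.\tag{24}$$

Next, Eq. (7) gives $(\delta,L\psi)=(\rho,L\psi)\le\|\psi\|_S\,\mathcal E(\rho)^{1/2}$. With $\psi=S^{-1}L^\dagger\delta$, this becomes

$$t\mathcal E(\rho)\ge(\delta,X\delta).\tag{25}$$

Set $c=2/\sqrt3$, for which $3c(c-1)=(\sqrt3-1)^2$. For $x\ge0$, the arithmetic–geometric mean inequality in the variable $1+x/3$ gives

$$(c-1)x+\frac{c}{1+x/3}\ge2\sqrt{3c(c-1)}-3(c-1)=1.$$

Applying this to the spectrum of $X$, and using Eqs. (24) and (25),

$$c\big[t\mathcal E+(\delta,N_t^{-1}\delta)\big]\ge t\mathcal E+\Big(\delta,\big[(c-1)X+c(1+X/3)^{-1}\big]\delta\Big)\ge t\mathcal E+\|\delta\|^2.$$

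Minimizing over $\rho$, we conclude that

$$\boxed{\;\mathcal B_*(t)\le\mathcal B_h(t)\le\frac2{\sqrt3}\,\mathcal B_*(t)\;}\tag{26}$$

at all times, however large or far from equilibrium the network is. By Eq. (15), $\mathcal B_*$ is nondecreasing. It follows that $\mathcal B_h(t)\le(2/\sqrt3)\,\mathcal B_h(t')$ for all $t'\ge t$.

### C. Estimating the entropy production

In a steady state, the optimal $u$ in Eq. (12) is constant. Equation (6) then gives

$$\mathcal B_*(t)=\min_u\frac{\|u\|_a^2+t\|b[u]^\circ\|^2}{\langle b[u]\rangle^2},$$

where $u$ runs over constant dressed weights. As a minimum of affine functions, $\mathcal B_*$ is concave. A linear extrapolation to $t=0$ can therefore only overestimate $2/\Sigma_{\rm ps}$. For $0<t_1<t_2$,

$$\Sigma\ \ge\ \frac{2(t_2-t_1)}{t_2\mathcal B_*(t_1)-t_1\mathcal B_*(t_2)}\ \ge\ \frac2{\mathcal B_*(t_1)}.\tag{27}$$

Unless $s$ is uniform, the second inequality is strict. Equation (27) then beats the TUR estimate from every current observed for a time $t\ge t_1$. The efficiency bounds of Ref. [7] only use a lower bound on $\Sigma$, so they are tightened accordingly.

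The TUR also has a converse. Let $\gamma$ be the spectral gap of $(L+L^\dagger)/2$, so that $S\succeq2\gamma$, and let $\tilde\rho_{ml}=(\rho_m+\rho_l)/2$. Then $j[p\rho]=j\tilde\rho-a\nabla\rho/2$. In $\mathcal E$, the cross term is proportional to $\sum_{m<l}j_{ml}(\rho_m^2-\rho_l^2)=0$. Thus, by the Cauchy–Schwarz inequality,

$$\mathcal E(\rho)=\sum_{m<l}\frac{j_{ml}^2\tilde\rho_{ml}^2}{a_{ml}}+\frac14\|\delta\|_S^2\ge\frac{(s,\rho)^2}{\langle s\rangle}+\frac\gamma2\|\delta\|^2.$$

Applying the same inequality to $\langle s\rangle=(s,\rho)-(s^\circ,\delta)$, we get

$$\langle s\rangle^2\le\left[\langle s\rangle+\frac{\|s^\circ\|^2}{\gamma/2+1/t}\right]\left[\mathcal E(\rho)+\frac{\|\delta\|^2}{t}\right].$$

By Eq. (15),

$$\mathcal B_*(t)\le\frac2{\Sigma_{\rm ps}}+\frac{\|s^\circ\|^2}{\langle s\rangle^2}\,\frac{2t}{2+\gamma t}.\tag{28}$$

The loss of precision is thus controlled by the heterogeneity of the local dissipation. A similar mechanism governs the fluctuations of the entropy production in diffusions [18].

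## V. Hyperaccurate currents for Markov chains

Consider $n$ steps, $k=0,\dots,n-1$, with transition probabilities $A_{ml}(k)$ and $A_{ll}(k)>0$. We use $A$ in place of $W$ in the definitions of $j$, $a$ and $b$, and set $\mathcal B=n/\mathcal P$. Equation (5) becomes

$$u(k)=d(k)+\nabla\phi(k+1),\qquad\phi(k)=\phi(k+1)+b[u(k)],\qquad\phi(n)=0,$$

which is again a bijection between $d$ and $u$. The martingale increments are $u_{ml}-b_l[u]$. Hence, Eq. (6) holds with the integral replaced by $\sum_kQ_k(u(k))$, where

$$Q_k(u)=\|u\|_a^2-\sum_lp_l(k)\,b_l[u]^2.$$

This form is a mean conditional variance. It is positive definite, because staying in place has weight zero and positive probability.

Let $G_k$ be the matrix of the form $\sum_{m<l}j_{ml}[q]^2/a_{ml}$ at step $k$, and let $P_k=\mathrm{diag}\,p(k)$. Positivity of $Q_k$ means that the eigenvalues of $P_kG_k$ are less than one. The expression $2\sum_{m<l}u_{ml}j_{ml}[q]-Q_k(u)$ is maximal at $u=j[q']/a$, with $q'=(1-P_kG_k)^{-1}q$. At this point $b[u]=G_kq'$, and the maximum equals $q^TG_kq'$. The argument of Sec. III A, with the Cauchy–Schwarz inequality for $Q_k$, then proves Eq. (11) with

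$$G=\sum_kG_k(1-P_kG_k)^{-1}.\tag{29}$$

In a steady state, this replaces $H$ by $H(1-H)^{-1}$. The long-time bound is $(1,H^{-1}1)-1$, in agreement with the known mapping between continuous and discrete time [19].

For constant weights, let $T=1+L$ and redefine $S=1-T^\dagger T$, so that $Q(\nabla\psi)=\|\psi\|_S^2$. Let $\bar\phi$ be the average of $\phi(1),\dots,\phi(n)$. Equation (17) becomes $\eta(k)=T\eta(k+1)+f^\circ/n$, with $\eta(0)-\eta(n)=f^\circ$. Summing the geometric series for $\phi$, and using the discrete Fourier transform of $\eta$, we find

$$R_n=(1-T^n)^{-1}+(nL)^{-1},\qquad(g,N_ng)=\|g\|^2+\frac1n\sum_{\zeta^n=1,\ \zeta\ne1}\big\|(\zeta-T)^{-1}g\big\|_S^2.\tag{30}$$

Equation (21) follows as before. Every $n$-th root of unity is also an $rn$-th root of unity, so

$$\mathcal B_*(n)\le\mathcal B_h(n)\le\mathcal B_h(rn)\le\mathcal B_h(\infty).$$

Equation (26) also survives. Put $v=(1-T)g$ and $y_\zeta=(\zeta-T)^{-1}v$ for $|\zeta|=1$. The identity $\|y_\zeta\|=\|Ty_\zeta+v\|$ gives

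$$\|y_\zeta-S^{-1}T^\dagger v\|_S^2=\big(v,(1-TT^\dagger)^{-1}v\big)=(g,Xg)/n,\qquad X=nLS^{-1}L^\dagger.$$

The last equality holds because $L^\dagger(1-TT^\dagger)^{-1}L$ and $LS^{-1}L^\dagger$ both have inverse $-L^{-1}-(L^\dagger)^{-1}-1$. Now

$$y_1-y_\zeta=(\zeta-1)(\zeta-T)^{-1}g,\qquad\sum_{\zeta^n=1,\ \zeta\ne1}|1-\zeta|^{-2}=\frac{n^2-1}{12},$$

and Eq. (24) follows. Equation (25) follows by restricting the maximization above Eq. (29) to $u=\nabla\psi$. The rest of the derivation is unchanged.

## VI. Applications

### A. Resonances in rings

We show that the integer $r$ in Eq. (23) cannot be replaced by any other positive number. Consider a ring of $M\ge3$ states with rates

$$W_{l\pm1,l}=\frac{w_\pm}{1+\epsilon\cos\theta l},\qquad\theta=\frac{2\pi}M,\qquad w_+>w_->0.$$

Then $p_l=(1+\epsilon\cos\theta l)/M$ and $s_l=\kappa/(1+\epsilon\cos\theta l)$, where $\kappa=(w_+-w_-)^2/(w_++w_-)$.

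At $\epsilon=0$, all the operators are circulant. The modes $e^{\pm i\theta l}$ are eigenfunctions of $L$ with eigenvalues $-\alpha\pm i\beta$, where

$$\alpha=(w_++w_-)(1-\cos\theta),\qquad\beta=(w_+-w_-)\sin\theta.$$

Hence, $\cos\theta l$ is an eigenfunction of $H$, with some eigenvalue $h>0$, and of $N_t$, with eigenvalue

$$\nu(t)=1+\frac{\sinh\alpha t}{\cosh\alpha t-\cos\beta t}-\frac{2\alpha}{(\alpha^2+\beta^2)t}.$$

Since $\langle s\rangle=\kappa$ and $s_l^\circ=-\epsilon\kappa\cos\theta l+O(\epsilon^2)$, Eq. (22) gives

$$\frac1{\mathcal B_h(t)}=\kappa-\frac{\epsilon^2\kappa^2}{2\,[h+1/(t\nu(t))]}+O(\epsilon^3).\tag{31}$$

Fix a noninteger $r>0$, and let $t_0=2\pi/\beta$. As $M\to\infty$, we have $\alpha/\beta\to0$, so $\nu(t_0)\to\infty$ while $\nu(rt_0)\to1$. Choose $M$ such that $\nu(t_0)>r\nu(rt_0)$, and then $\epsilon\neq0$ small enough. Equation (31) gives $\mathcal B_h(rt_0)<\mathcal B_h(t_0)$.

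Therefore, *the inequality $\mathcal B_h(t)\le\mathcal B_h(rt)$ holds for all networks and times if and only if $r$ is a positive integer.* It fails otherwise because finite observation brings almost no advantage when it lasts exactly one revolution.

### B. A three-state system in two boxes

Consider two copies of a three-state cycle. In the first box, the forward and backward rates are $w_+$ and $w_-$. In the second, both equal $(w_++w_-)/2$. Each state switches box at rate $\gamma/2$, with $\gamma\le3(w_++w_-)/2$. The steady state is uniform, the spectral gap is $\gamma$, and $s$ equals $\kappa$ in the first box and zero in the second.

The minimizers in Eqs. (15) and (21) are unique, so they share the cyclic symmetry. Thus $\rho=1-x$ in the first box and $\rho=1+x$ in the second. Then

$$\mathcal E=\frac\kappa2(1-x)^2+\frac\gamma2x^2,\qquad\|\delta\|^2=x^2,\qquad L\delta=L^\dagger\delta=-\gamma\delta.$$

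Minimizing over $x$, with $z=\gamma t$, we obtain

$$\mathcal B_*(t)=\frac2\kappa+\frac2\gamma\,\frac{z}{z+2},\qquad\mathcal B_h(t)=\frac2\kappa+\frac2\gamma\,\frac{z-1+e^{-z}}{z}.\tag{32}$$

Here $\Sigma_{\rm ps}=\kappa$ and $\|s^\circ\|=\langle s\rangle$, so Eq. (28) is an equality at every time. For $\kappa/\gamma\to\infty$,

$$\frac{\mathcal B_h}{\mathcal B_*}\to\frac{(z+2)(z-1+e^{-z})}{z^2},$$

which exceeds $1.139$ at $z=8/3$. The constant in Eq. (26) is therefore within $1.4\%$ of the best possible one.

### C. Relaxation to equilibrium

As a nonstationary example, take constant irreducible rates in detailed balance with $p^{\rm eq}$, and any positive $p(0)$. Choosing $q=p^{\rm eq}$ in Eq. (11) gives

$$\mathcal P_*(t)\le\sum_l\frac{[p^{\rm eq}_l-p_l(0)]^2}{p_l(0)}.\tag{33}$$

The traffic is bounded uniformly in time, so $q^TGq\ge Ct\,|q-p^{\rm eq}|^2$ for some $C>0$ and all normalized $q$. The minimizer thus tends to $p^{\rm eq}$, and Eq. (33) becomes an equality as $t\to\infty$. The best precision obtainable from a complete relaxation is a $\chi^2$ divergence, independent of the kinetics.

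## VII. Conclusions

We have determined the hyperaccurate current of a finite Markov network at any observation time, for time-dependent weights under arbitrary driving and for constant weights in a steady state. The solution proves that a finite-time estimate of the entropy production from the hyperaccurate current is never worse than the long-time one. It also identifies exactly which ratios of observation times are ordered.

The optimal constant in Eq. (26) lies between $1.139$ and $2/\sqrt3$, and we have not determined it. Our results also assume that all transitions can be counted. Hidden transitions constrain the dressed weights, and extending the solution to that case remains open.
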